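\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\gl}{\lambda}
\newcommand{\gt}{\theta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{On the Laplace Transform between Two Fuchs--Garnier Pairs\\ for the Second Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Joshi, Kitaev, and Treharne that an invertible Laplace transform maps the
Jimbo--Miwa pair for the second Painlev\'e equation to the Harnad--Tracy--Widom pair. One row operation yields the
differential equations, one Cauchy integral shows that the transform is a fundamental solution, and Fourier's
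formula on a straight line inverts it. No $3\times3$ system and no asymptotic analysis of the transformed function
is needed, and the parameter of the equation is arbitrary.
\end{abstract}

\noindent
Short title: Laplace Transform for Painlev\'e II

\section{Introduction}
\label{sec:intro}

A Fuchs--Garnier pair, or Lax pair, for a Painlev\'e equation consists of two linear differential systems, one in a
spectral parameter and one in the Painlev\'e variable, which are compatible exactly when that equation holds. For
\begin{equation}
\label{eq:P2}
P_2:\qquad \frac{d^2y}{dt^2}=2y^3+ty+\alpha,\qquad \alpha\in\mathbb C,
\end{equation}
three such pairs in $2\times2$ matrices are in common use. They are due to Jimbo and Miwa \cite{JM} ($JM_2$-pair),
Flaschka and Newell \cite{FN} ($FN$-pair), and Harnad, Tracy, and Widom \cite{HTW} ($HTW$-pair). A Fabry
transformation identifies the last two \cite{KH}. The main result of Joshi, Kitaev, and Treharne
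\cite[Theorem~3.1]{JKT} supplies the remaining link: an invertible integral transform between fundamental solutions
of the $JM_2$- and $HTW$-pairs. Our purpose is to prove this theorem in a simpler way.

The theorem makes three assertions: the integral satisfies the $HTW$-pair, it is a \emph{fundamental} solution, and
the inverse Laplace transform recovers the original function. In \cite{JKT} the first is obtained by passing
through two auxiliary pairs in $3\times3$ matrices. The second is referred to a calculation of asymptotics of the
integral, which is omitted, and the third is stated without a contour. Independently, Suleimanov \cite{S} derived
the $FN$-pair from Garnier's scalar pair by the Fourier transform of distributions. The shortest earlier derivation
known to us is that of Bobrova \cite[Section~2]{Bob}, who dispenses with the $3\times3$ pairs, even in a
non-abelian setting. It is formal, in that the contour is assumed to remove the boundary terms, and it concerns the
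first assertion only. For the Fourier--Laplace transform of isomonodromic systems in general see Yamakawa \cite{Y},
and for a $\mathcal D$-module treatment of the pairs of \cite{JKT} see Eper and Szab\'o \cite{ES}.

We prove each assertion by one elementary step. The first step is a streamlined form of the calculations in
\cite{JKT,Bob}, and we claim no new idea there. The gain is in the other two, where we never study the $HTW$-pair
at its singular points. Nondegeneracy of integrals such as ours is a case of the duality theorem of Bloch and
Esnault \cite{BE}; see \cite{Ber} for related results on scalar Laplace integrals. We use neither. We borrow instead
a device from the theory of semiclassical orthogonal polynomials (see, e.g., \cite{M}): the Cauchy transform of a
solution of a linear equation with polynomial coefficients solves the same equation up to a polynomial term. For the
inversion we observe that each contour can be straightened, after which the transform is an ordinary Fourier
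integral.

In Section~\ref{sec:pairs} we recall the two pairs and state the theorem. Section~\ref{sec:proof} contains the whole
proof. Appendix~\ref{app} treats rotated contours and vanishing Stokes multipliers. It also corrects one point: of
the two choices of contour proposed in \cite[Appendix~B]{JKT}, only the second gives a fundamental solution, while
the first always gives a solution of rank one.

\section{The $2\times2$ matrix Fuchs--Garnier Pairs for $P_2$}
\label{sec:pairs}

Throughout, $\gt\in\mathbb C$ is arbitrary, and $y$, $z$, $u\neq0$ are holomorphic functions on a disc in the
$t$-plane satisfying
\begin{equation}
\label{eq:system}
\frac{du}{dt}=-yu,\qquad \frac{dy}{dt}=y^2+z+\frac t2,\qquad \frac{dz}{dt}=-2yz-\gt .
\end{equation}
Then $y$ solves \eqref{eq:P2} with $\alpha=\frac12-\gt$. Superscripts on matrices denote columns, and
\[
Q=\frac{\gl^3}{3}+\frac{\gl t}{2},\qquad f=z+2y^2+t,\qquad \sigma_3=\operatorname{diag}(1,-1).
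\]

\subsection{The Jimbo--Miwa Pair}

This pair is
\begin{equation}
\label{eq:JM}
JM_2:\left\{
\begin{aligned}
\frac{dY}{d\gl}&=\begin{pmatrix}\gl^2+z+t/2&u(\gl-y)\\-2u^{-1}\big((\gl+y)z+\gt\big)&-\gl^2-z-t/2\end{pmatrix}Y,\\
\frac{dY}{dt}&=\begin{pmatrix}\gl/2&u/2\\-u^{-1}z&-\gl/2\end{pmatrix}Y.
\end{aligned}\right.
\end{equation}
The theorem is formulated in terms of its canonical solutions, whose existence is classical \cite{JMU,JM}. For each
$n\in\mathbb Z$ there is a unique solution $Y_n$ of \eqref{eq:JM}, entire in $\gl$, such that as $\gl\to\infty$
\begin{equation}
\label{eq:canonical}
Y_n=\big(I+O(1/\gl)\big)e^{(Q-\gt\log\gl)\sigma_3},\qquad
\frac\pi6+\frac{\pi(n-2)}3<\arg\gl<\frac\pi6+\frac{\pi n}3,
\end{equation}
uniformly in closed subsectors and locally uniformly in $t$. One has $Y_{n+6}=Y_ne^{-2\pi i\gt\sigma_3}$ and
\begin{equation}
\label{eq:stokes}
Y_{2j+1}=Y_{2j}\begin{pmatrix}1&0\\s_{2j}&1\end{pmatrix},\qquad
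Y_{2j+2}=Y_{2j+1}\begin{pmatrix}1&s_{2j+1}\\0&1\end{pmatrix},
\end{equation}
with constant Stokes multipliers $s_n$. We use nothing else about the pair.

Two consequences are immediate. The column $V_j:=Y_{2j}^2=Y_{2j+1}^2$ satisfies
\begin{equation}
\label{eq:recessive}
e^{-Q}V_j=\gl^{\gt}e^{-2Q}\big((0,1)^T+O(1/\gl)\big),\qquad \Big|\arg\gl-\frac{2\pi j}3\Big|<\frac\pi2 .
\end{equation}
Also, since the sectors in \eqref{eq:canonical} cover all directions, every vector solution $V$ of \eqref{eq:JM}
satisfies
\begin{equation}
\label{eq:bound}
e^{-Q}V=O\big(|\gl|^{|\gt|}(1+|e^{-2Q}|)\big),\qquad \gl\to\infty .
\end{equation}

\subsection{The Harnad--Tracy--Widom Pair}

In the normalization of \cite{JKT} this pair is
\begin{equation}
\label{eq:HTW}
HTW:\left\{
\begin{aligned}
\frac{dW}{d\mu}&=\begin{pmatrix}-y+\gt/(2\mu)&\mu-f\\ 1/2+z/(2\mu)&y-\gt/(2\mu)\end{pmatrix}W,\\
\frac{dW}{dt}&=\begin{pmatrix}y&-\mu\\-1/2&-y\end{pmatrix}W.
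\end{aligned}\right.
\end{equation}
Its only finite singular point is $\mu=0$. We work on the branch $0<\arg\mu<2\pi$.

\subsection{Main Result}

Let $\cR_j$ be the ray $\arg\gl=2\pi j/3$. For $j=1,2$ let $\cL^j$ come in from infinity along $\cR_j$ and go out
along $\cR_0$. Let
\[
\Gamma^1=-1+e^{2\pi i/3}\,\mathbb R,\qquad \Gamma^2=-1+e^{\pi i/3}\,\mathbb R
\]
be straight lines oriented upwards. As in \cite{JKT}, an integral of a matrix over $L=(\cL^1,\cL^2)$, or over
$\Gamma=(\Gamma^1,\Gamma^2)$, means that column $j$ is integrated over the $j$-th contour.

\begin{theorem}
\label{th:main}
Let $Y=(V_1,V_2)=(Y_2^2,Y_4^2)$. For $\re\mu<0$ the formula
\begin{equation}
\label{eq:transform}
\begin{pmatrix}-u/\mu&0\\0&2\end{pmatrix}\mu^{\gt/2}W(\mu,t)
=\int_L e^{-\gl^3/3+\gl(\mu-t/2)}\,Y(\gl,t)\,d\gl
\end{equation}
defines a fundamental solution $W$ of the $HTW$-pair. With $W$ continued analytically to $0<\arg\mu<2\pi$, the
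entire function $Y$ is recovered by the inverse Laplace transform: for $|\arg\gl|<\pi/6$,
\begin{equation}
\label{eq:inverse}
Y(\gl,t)=\frac{e^{\gl^3/3+\gl t/2}}{2\pi i}\int_\Gamma e^{-\gl\mu}
\begin{pmatrix}-u/\mu&0\\0&2\end{pmatrix}\mu^{\gt/2}W(\mu,t)\,d\mu .
\end{equation}
\end{theorem}

This choice of $Y$ and $L$ is the second one of \cite[Appendix~B]{JKT}, where it is made for $\arg\mu=\pi$ and
$s_3\neq0$. By \eqref{eq:stokes}, $\det Y=-s_3$. So for $s_3\ne0$ the matrix $Y$ is fundamental, and
$YK\leftrightarrow WK$, $K\in GL(2,\mathbb C)$, is a bijection between the fundamental solutions of the two pairs.
The proof does not use the condition $s_3\neq0$, and Appendix~\ref{app} provides a fundamental $Y$ when it fails.
Composing with the Fabry transformation of \cite{KH} relates the $JM_2$-pair to the $FN$-pair.

\section{Integral transform between the $JM_2$- and $HTW$-pairs}
\label{sec:proof}

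Denote by $F_j(\mu,t)$ the $j$-th column of the right-hand side of \eqref{eq:transform}. For $\re\mu<0$ its
integrand decays exponentially, locally uniformly in $(\mu,t)$, in a sector around $\cR_j$ by
\eqref{eq:recessive} and in a sector around $\cR_0$ by \eqref{eq:bound}. So $F_j$ is well defined, and by Cauchy's
theorem $\cL^j$ may be replaced by any smooth curve with the same asymptotic rays. The three propositions below
prove Theorem~\ref{th:main}.

\subsection{Reduction to the $HTW$-pair}

\begin{proposition}
\label{prop:equations}
Let $V$ be a vector solution of \eqref{eq:JM}. Let $\cL$ be a contour ending in two rays on which
$e^{\gl\mu-Q}V$ decays exponentially, locally uniformly for $(\mu,t)$ in an open set. Then \eqref{eq:transform},
with $V$ and $\cL$ in place of $Y$ and $L$, defines a solution of \eqref{eq:HTW} there.
\end{proposition}

\begin{proof}
Write $e^{-Q}V=(-ua,\,2b)^T$. Since $du/dt=-yu$, the pair \eqref{eq:JM} becomes
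\begin{align*}
a_\gl&=za-2(\gl-y)b, & b_\gl&=\big((\gl+y)z+\gt\big)a-(2\gl^2+z+t)b,\\
a_t&=ya-b, & b_t&=\tfrac12za-\gl b .
\end{align*}
Eliminating $za$ from the two equations for $b$ by means of the equation for $a_\gl$ gives the left column of
\eqref{eq:table} below. Put
\[
p=\mu\int_\cL e^{\gl\mu}a\,d\gl,\qquad q=\int_\cL e^{\gl\mu}b\,d\gl .
\]
The equations have polynomial coefficients, so the derivatives of the integrands also decay exponentially. We may
therefore differentiate under the integral and integrate by parts without boundary terms. Thus $a$, $a_\gl$, $b$,
$b_\gl$ transform into $p/\mu$, $-p$, $q$, $-\mu q$, and multiplication by $\gl$ into $\partial_\mu$. Row by row,
\begin{equation}
\label{eq:table}
\begin{aligned}
a_\gl&=za-2(\gl-y)b &&\Longrightarrow& -p&=zp/\mu-2q_\mu+2yq,\\
b_\gl&=(\gl+y)a_\gl+\gt a-fb &&\Longrightarrow& -\mu q&=-p_\mu-yp+\gt p/\mu-fq,\\
a_t&=ya-b &&\Longrightarrow& p_t/\mu&=yp/\mu-q,\\
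b_t&=\tfrac12a_\gl-yb &&\Longrightarrow& q_t&=-\tfrac12p-yq .
\end{aligned}
\end{equation}
The right column is \eqref{eq:HTW} for the vector $\mu^{-\gt/2}(p,q)^T$, which is the vector defined by
\eqref{eq:transform}.
\end{proof}

\subsection{Nondegeneracy of the transform}

\begin{proposition}
\label{prop:fundamental}
The solution $W$ of Theorem~\ref{th:main} is fundamental.
\end{proposition}

\begin{proof}
Fix $t$. The columns of $W$ solve one linear system in $\mu$, so it suffices to show that
$c_1F_1+c_2F_2\equiv0$ forces $c_1=c_2=0$. Put $g_j=c_je^{-\gl-Q}V_j$. Differentiating the assumed identity at
$\mu=-1$ gives
\begin{equation}
\label{eq:moments}
\sum_{j=1}^2\int_{\cL^j}s^mg_j(s)\,ds=0,\qquad m=0,1,2,\dots
\end{equation}
By \eqref{eq:JM}, both $g_j$ solve the same system $g'=B(\gl)g$ with a polynomial matrix $B$. In the three sectors
cut out by $\cR_0,\cR_1,\cR_2$ define
\[
C(\gl)=\frac1{2\pi i}\sum_{j=1}^2\int_{\cL^j}\frac{g_j(s)}{s-\gl}\,ds .
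\]
On the bisectors of these sectors $|s-\gl|\ge|\gl|/2$, so $C=O(1/\gl)$ there. Integration by parts gives
\[
C'(\gl)-B(\gl)C(\gl)=\frac1{2\pi i}\sum_{j=1}^2\int_{\cL^j}\frac{B(s)-B(\gl)}{s-\gl}\,g_j(s)\,ds=0,
\]
by \eqref{eq:moments}, because the quotient is a polynomial in $s$. So $C$ solves $g'=Bg$ in each sector.

By \eqref{eq:canonical} with $n=3$, on the negative real axis every solution of this system has the form
\[
\big(I+O(1/\gl)\big)\big(d_1\gl^{-\gt}e^{-\gl},\ d_2\gl^{\gt}e^{-\gl-2Q}\big)^T,
\]
which is unbounded unless $d_1=d_2=0$. Hence $C\equiv0$ between $\cR_1$ and $\cR_2$. By the Sokhotski--Plemelj
formula $C$ jumps by $\pm g_j$ across $\cR_j$, $j=1,2$. Therefore $C=\pm g_j$ in the sector between $\cR_j$ and
$\cR_0$. On the bisector of that sector, $\arg\gl=\pi/3$ or $5\pi/3$, we have $\gl^3<0$ and \eqref{eq:recessive}
applies, so $g_j$ is unbounded unless $c_j=0$. Thus $c_1=c_2=0$.
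\end{proof}

\subsection{The inverse transform}

\begin{proposition}
\label{prop:inverse}
The first column of \eqref{eq:inverse} holds for $-\pi/6<\arg\gl<5\pi/6$, and the second for
$-5\pi/6<\arg\gl<\pi/6$. The integrals converge absolutely.
\end{proposition}

\begin{proof}
Write $\gl=e^{-\pi i/6}(x+i\xi)$ with $x,\xi$ real. The first half-plane is then $\xi>0$, and the rays
$\cR_0,\cR_1$ are $x=\pm\sqrt3\,\xi$. Fix $\eta>0$, and let $\ell$ be the line $\xi=\eta$, oriented by increasing
$x$. Apart from a bounded triangle, the region between $\ell$ and $\cL^1$ is
$D=\{\xi\ge\eta,\ |x|\ge\sqrt3\,\xi\}$. In $D$,
\[
\re\gl^3=\xi(3x^2-\xi^2)\ge2\eta|\gl|^2,
\]
so $e^{-2Q}$ has Gaussian decay there. Apply \eqref{eq:recessive} in the part of $D$ where $x<0$, and
\eqref{eq:bound} in the part where $x>0$. For $\mu$ near $-1$ this shows that $e^{\gl\mu-Q}V_1$ decays
exponentially in $D$, and Cauchy's theorem gives
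\begin{equation}
\label{eq:line}
F_1(\mu)=\int_\ell e^{\gl\mu-Q}V_1\,d\gl .
\end{equation}
By the same bounds, this integral is holomorphic in the half-plane $\re(e^{-\pi i/6}\mu)<0$. That half-plane
contains $\Gamma^1$ and avoids $[0,\infty)$, so \eqref{eq:line} represents the analytic continuation of $F_1$ on
$\Gamma^1$.

Let $h(x)$ be the restriction of $e^{-\gl-Q}V_1$ to $\ell$. It decays exponentially, and by \eqref{eq:JM} so do all
its derivatives. For $\gl\in\ell$ and $\mu=-1+e^{2\pi i/3}\kappa\in\Gamma^1$ we have
$\gl\mu=-\gl+i\kappa x-\kappa\eta$. Hence \eqref{eq:line} reads
\[
e^{\pi i/6}e^{\kappa\eta}F_1(\mu)=\int_{-\infty}^{\infty}e^{i\kappa x}h(x)\,dx .
\]
Since $d\mu=ie^{\pi i/6}d\kappa$, Fourier's inversion formula for the Schwartz function $h$ is exactly
\[
e^{-Q}V_1=\frac1{2\pi i}\int_{\Gamma^1}e^{-\gl\mu}F_1(\mu)\,d\mu,\qquad \gl\in\ell .
\]
As $\eta>0$ is arbitrary, the first claim follows. For the second use the mirror image of $D$, the line
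$\gl=e^{\pi i/6}(x-i\eta)$, and $\mu=-1+e^{\pi i/3}\kappa$. Then $\gl\mu=-\gl+i\kappa x+\kappa\eta$ and
$d\mu=ie^{-\pi i/6}d\kappa$, and the argument is the same.
\end{proof}

\appendix

\section{Other contours of integration}
\label{app}

\subsection{Rotated contours}
\label{app:rotation}

Let $\omega=e^{2\pi i/3}$ and $k\in\mathbb Z$. The substitution $(\gl,\mu)\to(\omega^k\gl,\omega^{-k}\mu)$
preserves $\gl^3$ and $\gl\mu$, and the term $\gl t$ entered our estimates only through its modulus. So
Theorem~\ref{th:main} holds, with the same proof, for $Y=(V_{k+1},V_{k+2})$ and the contours $\omega^kL$,
$\omega^{-k}\Gamma$. The domains become $\re(\omega^k\mu)<0$ and $|\arg\gl-2\pi k/3|<\pi/6$, and the branch of
$\mu^{\gt/2}$ is rotated accordingly. The three half-planes cover all $\mu\neq0$. Since now $\det Y=-s_{2k+3}$, some
rotation makes $Y$ fundamental unless $s_1=s_3=s_5=0$.

\subsection{A common contour for both columns}

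The first choice in \cite[Appendix~B]{JKT} integrates both columns over one curve $\cL$. Up to the rotation above,
$\cL$ comes in along the direction $\arg\gl=\pi/2+\varepsilon$ and leaves along $\arg\gl=\pi/6-\varepsilon$, where
$0<\varepsilon<\pi/3$ and $\pi/3+\varepsilon<\arg\mu<\pi-\varepsilon$.

\begin{proposition}
\label{prop:common}
With this contour, \eqref{eq:transform} maps every solution of the $JM_2$-pair to a solution of the $HTW$-pair. It
maps $Y_2$ to $(0,W^1)$, where $W$ is as in Theorem~\ref{th:main}. In particular, the image of every fundamental
solution has rank one.
\end{proposition}

\begin{proof}
At both ends $\re\gl^3>0$ and $\re\gl\mu<0$, so by \eqref{eq:bound} Proposition~\ref{prop:equations} applies to
every solution. The column $Y_2^1=Y_1^1$ satisfies $e^{-Q}Y_2^1=O(|\gl|^{|\gt|})$ in closed subsectors of
$-\pi/6<\arg\gl<5\pi/6$. Moreover $\re\gl\mu<0$ in the whole closed sector between the two ends. By Cauchy's theorem
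the integral of this column vanishes. For $Y_2^2=V_1$ and $\arg\mu$ near $2\pi/3$, the bounds \eqref{eq:recessive}
and \eqref{eq:bound} allow us to turn the ends onto $\cR_1$ and $\cR_0$, which gives $W^1$.
\end{proof}

\subsection{Vanishing Stokes multipliers}

If $s_3=0$, then $V_1=V_2$, and the solution $(V_1+Y_2^1,\,V_2)$ has determinant $1$. For
$\pi/2<\arg\mu<5\pi/6$ the column $Y_2^1$ contributes nothing to the integral over $\cL^1$, as in the last proof.
So \eqref{eq:transform} maps this matrix to the same $W$ as before. Thus \emph{for every solution of
\eqref{eq:system} the transform carries a fundamental solution to a fundamental solution}.

By Subsection~\ref{app:rotation}, the inversion formula also returns a fundamental solution, after a rotation,
unless $s_1=s_3=s_5=0$. In that case all the $V_j$ coincide and \eqref{eq:inverse} returns only $V_1=Y_3^2$. The
missing column is again an inverse Laplace integral of $W$.

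\begin{proposition}
Let $s_1=s_3=s_5=0$. Then $F_1$ and $F_2$ are entire in $\mu$, and there are constants $(c_1,c_2)\neq0$ for which
the second component of $c_1F_1+c_2F_2$ vanishes at $\mu=0$. For these constants
\[
e^{Q}\sum_{j=1}^2c_j\int_0^{\omega^j\infty}e^{-\gl\mu}F_j(\mu,t)\,d\mu
\]
is a nonzero multiple of $Y_3^1$.
\end{proposition}

\begin{proof}
Now \eqref{eq:recessive} holds for $V_1=V_2$ in every direction. So $F_j=(-up_j/\mu,\,2q_j)^T$ is entire, and
$p_j=0$ at $\mu=0$. Formula \eqref{eq:line} and its mirror image hold for all $\mu$, and give
$F_j=O(e^{-\eta|\mu|})$ on the ray $\arg\mu=2\pi j/3$ for every $\eta>0$. Hence the integrals converge. At $\mu=0$
the last row of \eqref{eq:table} is $q_t=-yq$, so $c_1,c_2$ can be chosen independent of $t$.

Integrate the right column of \eqref{eq:table} against $c_je^{-\gl\mu}$ and sum over $j$. This gives back the left
column, because the only boundary terms are the values of $\sum c_jp_j$ and $\sum c_jq_j$ at $\mu=0$, which vanish.
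So the displayed function solves \eqref{eq:JM}.

By Watson's lemma, as $\gl\to-\infty$ the sum of the two integrals has the expansion
$\sum_{m\ge0}\gl^{-m-1}\partial_\mu^m(c_1F_1+c_2F_2)|_{\mu=0}$. This series is nonzero by
Proposition~\ref{prop:fundamental}. Our solution is therefore nonzero and is $O(|e^Q|)$ on the negative real axis.
By \eqref{eq:canonical} with $n=3$ it is a multiple of $Y_3^1$.
\end{proof}

\end{document}
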